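# Homological shifts of cover ideals of clique-whiskered graphs: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roy and Saha showed that the homological shift ideals of the cover ideal of a Cohen–Macaulay bipartite whiskered graph need not have linear resolutions. They also showed that these ideals have linear quotients for Cohen–Macaulay chordal graphs, and are weakly polymatroidal for Cohen–Macaulay Cameron–Walker graphs and certain clique coronas. We derive all four theorems from one exchange identity, by grouping generators according to their non-whisker variables. We also determine the whiskered graphs for which all the shift ideals have linear quotients.

## 1. The results and what is new

Fix a field $K$, and identify the vertices of a graph with variables. The cover ideal $J(\Gamma)$ of a graph $\Gamma$ is generated by the products over its minimal vertex covers. Isolated vertices do not affect these generators and are discarded. For a monomial ideal $I$, the ideal $\mathrm{HS}_k(I)$ is generated by the $k$-th multigraded shifts of its minimal free resolution, written as monomials [HMRZ].

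A list of monomials $m_1,m_2,\dots$ has *linear quotients* if each $(m_1,\dots,m_{j-1}):m_j$ is generated by variables. An ideal has linear quotients if its minimal generators can be so listed.

A squarefree monomial ideal is *weakly polymatroidal* if its variables can be ordered so that the following holds. Whenever two minimal generators $f,g$ first differ at a variable $z$, with $z\mid f$, there is a later variable $z'$ such that $zg/z'$ is a minimal generator.

Let $G$ be a graph on an $n$-element set $V$. Let $\pi$ be a partition of $V$ into cliques $A_1,\dots,A_t$, called *blocks*. The *clique-whiskered graph* $G^\pi$ of Cook and Nagel [CN] is obtained by adding, for each $i$, a *whisker* vertex $v_i$ adjacent exactly to $A_i$. If all blocks are singletons, this is the whiskered graph $W(G)$. For $w\in A_i$ we write $\hat w=v_i$.

We prove all the main theorems of Roy and Saha [RS, Theorems 2.7, 2.11, 2.14 and 2.17].

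**Theorem A.** *For each $k\ge2$, the whiskered cycle $W(C_{2k})$ is Cohen–Macaulay, bipartite and very well-covered, but $\mathrm{HS}_k(J(W(C_{2k})))$ has neither a linear resolution nor linear quotients.*

**Theorem B.** *If $\Gamma$ is a Cohen–Macaulay chordal graph, then $\mathrm{HS}_k(J(\Gamma))$ has linear quotients for all $k\ge0$. Writing $\Gamma=G^\pi$, the order can be chosen to satisfy:*

$(*)$ *if $m$ is a minimal generator, $w\in V$, $w\nmid m$ and $\hat w\mid m$, then $wm/\hat w$ is an earlier minimal generator.*

**Theorem C.** *Let $\Gamma$ be a Cohen–Macaulay Cameron–Walker graph, or a clique corona graph whose attached cliques all have at least two vertices. Then $\mathrm{HS}_k(J(\Gamma))$ is weakly polymatroidal and has linear quotients for all $k\ge0$.*

Theorem A refutes several statements and a conjecture in [CF1, CF2].

**Previous proofs.** The only earlier proofs I know are those in [RS]. They first find the shifts by analysing a lexicographic order. The shifts can also be read from the resolution of Muta and Terai [MT]. Theorem B is then proved by a Betti splitting, which writes $\mathrm{HS}_k$ as a sum of three ideals, two of which may share generators. Handling this overlap requires carrying $(*)$ through the induction, with a long case analysis. Theorem C has a separate case analysis that modifies vertex covers.

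**What is new.** We group the generators by the variables of $V$ that they omit. The groups are disjoint, and one short calculation handles all comparisons between different groups, for every $G^\pi$ and every $k$. For $k=0$, the same calculation yields the shifts themselves. No Betti splitting is needed, and $(*)$ is automatic. It remains only to look inside a group:

- In Theorem A there is one nonempty group, and it has two elements.
- In Theorem B each group obeys a disjoint two-term recursion.
- In Theorem C each group consists, up to a common factor, of all squarefree monomials of degree $k$ in some set of variables.

Section 6, which is not needed for these proofs, adds a classification that I believe is new.

**Credit.** For $k=0$ and singleton blocks, Lemma 1 is Herzog and Hibi's argument for face ideals [HH, Theorem 2.1]. Its part (a) corresponds to [RS, Lemma 2.10]. Lemma 3 adapts Moradi's proof for singleton blocks [M, Theorem 2.2]. The example in Theorem A and its two generators are from [RS]; the simplification there lies in the route to the generators. None of these results is assumed below.

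## 2. Grouping the generators

Let $R=K[V,v_1,\dots,v_t]$ and $J=J(G^\pi)$. For $S\subseteq V$, let $N[S]$ be $S$ together with its neighbours in $G$, and put
$$x_S=\prod_{w\in S}w,\qquad y_S=\prod_{w\in S}\hat w,\qquad u_S=x_{V\setminus S}\,y_S .$$
For an induced subgraph $H$ of $G$ and an independent set $T$ of $G$, define the sets of monomials
$$L_k(H)=\{y_\sigma:\ \sigma\text{ independent in }H,\ |\sigma|=k\},\qquad M_k(T)=u_T\cdot L_k(G-N[T]).$$
Different sets $\sigma$ may give the same monomial, which is counted once.

We call $M_k(T)$ a *group*. An independent set meets each block at most once, so the members of $M_k(T)$ are squarefree of degree $n+k$. The variables of $V$ that they omit are exactly those in $T$. In particular, the groups are disjoint.

Fix a total order $\prec$ on the independent sets of $G$ in which smaller sets come first.

**Lemma 1.** *Let $m\in M_k(T)$.*

(a) *If $w\in T$, then $wm/\hat w\in M_k(T\setminus w)$.*

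(b) *If $I$ is generated by the groups $M_k(T')$ with $T'\prec T$, then $I:m=(w:w\in T)$.*

*Proof.* Write $m=u_Ty_\sigma$. Then $wm/\hat w=u_{T\setminus w}\,y_\sigma$, which gives (a) and the inclusion $\supseteq$ in (b). Conversely, if $T'\prec T$, there is some $w\in T\setminus T'$. This variable divides every member of $M_k(T')$ and does not divide $m$. This gives $\subseteq$. ∎

**Lemma 2.** *The ideal $J$ has a linear resolution, and the minimal generating set of $\mathrm{HS}_k(J)$ is $\bigsqcup_T M_k(T)$.*

*Proof.* The maximal independent sets of $G^\pi$ are obtained by taking any independent set $S$ of $G$ and adding the whiskers of the blocks that $S$ misses. Taking complements, $J$ is generated by the monomials $u_S$.

Add these generators one at a time, in the order $\prec$. Since $M_0(S)=\{u_S\}$, Lemma 1(b) shows that the successive quotients are the modules $R/(w:w\in S)$, shifted by $u_S$. Their Koszul resolutions have $k$-th shifts
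$$u_Sx_\sigma=u_{S\setminus\sigma}\,y_\sigma\qquad(\sigma\subseteq S,\ |\sigma|=k).$$
The horseshoe lemma assembles them into a free resolution of $J$ with these shifts. Every $k$-th shift has degree $n+k$, so this resolution is linear and hence minimal. Putting $T=S\setminus\sigma$ identifies the shifts with the members of the groups $M_k(T)$. They all have the same degree, so all are minimal generators. ∎

List the groups in the order $\prec$. Taking the colon by a monomial distributes over sums of monomial ideals, and the common factor $u_T$ does not affect colons within a group. Lemmas 1 and 2 therefore give the following.

**Reduction.** *If each set $L_k(G-N[T])$ can be listed with linear quotients, then $\mathrm{HS}_k(J)$ has linear quotients in an order satisfying $(*)$.*

## 3. Proof of Theorem A

Take $G=C_{2k}$, with singleton blocks numbered around the cycle. The graph $W(G)$ is bipartite. Each of its maximal independent sets contains half its vertices, so it is very well-covered. A graph is Cohen–Macaulay exactly when its cover ideal has a linear resolution [ER], so $W(G)$ is Cohen–Macaulay by Lemma 2.

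The only independent sets of $C_{2k}$ with at least $k$ vertices are its two colour classes, each of size $k$. Hence only the group $M_k(\varnothing)$ is nonempty, and
$$\mathrm{HS}_k(J)=x_V\cdot(v_1v_3\cdots v_{2k-1},\ v_2v_4\cdots v_{2k}).$$
The two generators have degree $3k$. Their unique minimal syzygy has the degree of their least common multiple, which is $4k>3k+1$. So the resolution is not linear. In either order of the generators, the colon ideal is generated by a monomial of degree $k\ge2$, so linear quotients fail too. ∎

## 4. Proof of Theorem B

We use two standard facts, both also used in [RS].

- Every nonempty chordal graph has a *simplicial* vertex, that is, one whose closed neighbourhood is a clique [D].
- A chordal graph is Cohen–Macaulay if and only if its vertex set is the disjoint union of those maximal cliques that contain a vertex lying in no other maximal clique [HHZ, Theorem 2.1].

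Choose one such vertex in each of these cliques as its whisker. This writes $\Gamma=G^\pi$, and the induced subgraph $G$ is chordal. By the Reduction, the next lemma proves Theorem B.

**Lemma 3.** *If $H$ is a chordal induced subgraph of $G$, then $L_k(H)$ can be listed with linear quotients for every $k\ge0$.*

*Proof.* Use induction on the number of vertices of $H$. If $k=0$ or $H$ is empty, there is at most one monomial. Otherwise, let $w$ be a simplicial vertex of $H$, let $N$ be its closed neighbourhood in $H$, and let $A$ be the part of its block lying in $H$. Then $A\subseteq N$, and an independent set meets the clique $N$ at most once. It follows that
$$L_k(H)=\hat w\,L_{k-1}(H-N)\ \sqcup\ L_k(H-A).$$
Indeed, if an independent $k$-set contains a vertex of $A$, its other vertices lie outside $N$. Conversely, $w$ can be added to any independent set of $H-N$.

List the first part and then the second, each with linear quotients by induction. Let $y_\sigma$ belong to the second part. Choose $a\in\sigma$ so that $\sigma\setminus a$ avoids $N$. Then $\hat w\,y_{\sigma\setminus a}$ belongs to the first part and divides $\hat w\,y_\sigma$. Moreover, $\hat w$ divides everything in the first part and does not divide $y_\sigma$. So the first part contributes exactly $(\hat w)$ to the colon ideal at $y_\sigma$. Hence the whole list has linear quotients. ∎

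## 5. Proof of Theorem C

Call a vertex of $G$ *private* if all its neighbours in $G$ lie in its own block. We prove a more general statement.

**Proposition 4.** *Suppose that whenever an edge joins two different blocks, at least one of those blocks contains a private vertex. Then $\mathrm{HS}_k(J(G^\pi))$ is weakly polymatroidal for every order of the variables in which the whiskers come last.*

*Proof.* Fix an independent set $T$, and let $Y_T$ be the set of whiskers of the blocks that meet $G-N[T]$. Such a block contains no vertex of $T$, so its private vertices all lie in $G-N[T]$. From each such block choose a vertex of $G-N[T]$, private if possible. By the hypothesis, the chosen vertices are independent. Hence $L_k(G-N[T])$ consists of *all* squarefree monomials of degree $k$ in $Y_T$.

Now let the generators $f$ and $g$ first differ at $z$, with $z\mid f$ and $g\in M_k(T)$.

If $z\in V$, then $z\in T$, and $z'=\hat z$ works by Lemma 1(a).

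If $z$ is a whisker, then $f$ and $g$ agree on $V$, so $f\in M_k(T)$ and $z\in Y_T$. Since $f/u_T$ and $g/u_T$ have the same degree, some whisker $z'$ later than $z$ divides $g/u_T$. By the first paragraph, $zg/z'\in M_k(T)$. ∎

The decreasing lexicographic order then has linear quotients: the generator $zg/z'$ precedes $g$, and $z$ divides $f/\gcd(f,g)$. It remains to check the hypothesis for the two families.

**Clique coronas.** Such a graph is obtained from a base graph by joining each vertex $a$ to all vertices of its own new clique $Q_a$. Take one vertex of $Q_a$ as a whisker, and take $a$ together with the rest of $Q_a$ as its block. If every $Q_a$ has at least two vertices, every block has a private vertex.

**Cohen–Macaulay Cameron–Walker graphs.** By [HHKO, Theorem 1.3], such a graph consists of a bipartite graph with parts $X$ and $Z$, with one leaf attached at each $a\in X$ and one pendant triangle $\{b,p_b,q_b\}$ attached at each $b\in Z$. Take the leaves and the $q_b$ as whiskers, with blocks $\{a\}$ and $\{b,p_b\}$. Each $p_b$ is private and $X$ is independent, so the hypothesis holds.

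Roy and Saha also allow disjoint unions of these graphs and copies of $K_2$ and $K_3$. Each such copy is a single block with its whisker, and disjoint unions preserve the hypothesis. This proves Theorem C. ∎

## 6. A converse for whiskered graphs

The group $M_k(\varnothing)$ also detects failure in general.

**Theorem D.** *For a graph $G$, the following are equivalent, where the zero ideal counts as having a linear resolution.*

1. *$G$ is chordal.*
2. *$\mathrm{HS}_k(J(W(G)))$ has linear quotients for all $k\ge0$.*
3. *$\mathrm{HS}_2(J(W(G)))$ has a linear resolution.*

*Proof.* Lemma 3 and the Reduction give (1)⇒(2). An ideal generated in one degree with linear quotients has a linear resolution, by the Koszul argument in Lemma 2. So (2)⇒(3).

For (3)⇒(1) we use a retraction, in the manner of [OHH]. Put $I=\mathrm{HS}_2(J(W(G)))$ and $P=K[v_1,\dots,v_n]$. Let $E\subseteq P$ be generated by $L_2(G)$. This is the edge ideal of the complement of $G$.

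Let $\varphi:R\to P$ fix $P$ and send each $w\in V$ to $\hat w$. It sends every $u_T$ to $y_V$. By Lemma 2 we therefore have maps
$$E\to I,\quad f\mapsto x_Vf,\qquad\qquad I\to E,\quad g\mapsto\varphi(g)/y_V .$$
They are linear over the ring maps $P\hookrightarrow R$ and $\varphi$ respectively, and their composite is the identity. Tor is functorial in the ring and the module, so the composite
$$\operatorname{Tor}^P_i(E,K)_j\to\operatorname{Tor}^R_i(I,K)_{j+n}\to\operatorname{Tor}^P_i(E,K)_j$$
is also the identity. Thus $\beta_{i,j}(E)\le\beta_{i,j+n}(I)$.

Since $I$ is generated in degree $n+2$, condition (3) forces $E$ to have a linear resolution. By Fröberg's theorem [F], the edge ideal of the complement of $G$ has a linear resolution if and only if $G$ is chordal. ∎
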